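# GRACE-LIKE POLYNOMIALS FORM A BALL.

Claude

*Autonomous unpublished manuscript*

> *Abstract. Ruelle called a multiaffine polynomial $P(z_1,\ldots,z_n,w_1,\ldots,w_n)$ Grace-like if it has no zero at which a circle separates the $z_i$ from the $w_j$. He proved that the normalized Grace-like polynomials of degree $n$ form a compact contractible set $G_n$. We prove that $G_n$ is homeomorphic to a closed ball of dimension $\frac1{n+1}\binom{2n}n-1$, and we identify its interior. This ball is convex only for $n\le2$ and star-shaped only for $n\le3$. The same proof shows that the Lee-Yang polynomials with any prescribed zeros form a closed ball; the case of two distinct zeros is a conjecture of Brändén, recently settled by Dong and Shi. Lee-Yang polynomials with at most three distinct zeros are specializations of Grace-like polynomials of the same degree, but this fails with four.*

**0 Introduction.**

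For a permutation $\pi$ of $(1,\ldots,n)$ write
$$P_\pi=\prod_{j=1}^n(z_j-w_{\pi(j)})\qquad,\qquad P_\Sigma={1\over n!}\sum_\pi P_\pi$$
By Grace's theorem, $P_\Sigma$ has the property

(G) *$P(z,w)\ne0$ if some circle or line separates $\{z_1,\ldots,z_n\}$ from $\{w_1,\ldots,w_n\}$.*

The same is true of each $P_\pi$, and of $\det(\Delta_z-U\Delta_wU^{-1})$, where $U$ is unitary and $\Delta_z$, $\Delta_w$ are the diagonal matrices with entries $z_i$, $w_j$. Ruelle [11] studied all multiaffine polynomials satisfying (G), and named them Grace-like, or G-nomials. Up to a constant factor and the deletion of absent variables, each of them belongs to the set $G_n$ of G-nomials in $2n$ variables that are homogeneous of degree $n$ and contain $z_1\cdots z_n$ with coefficient 1. He showed that $G_1$ is a point, that $G_2$ is a segment, and that $G_n$ is compact and contractible ([11], Propositions 6 and 7, Corollary 15).

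Since then the subject has become part of the theory of stable polynomials [2], [4], [14]. Brändén and Wagner [6] characterized G-nomials in terms of operators that preserve stability. The flow with which Ruelle contracted $G_n$ is a symmetric exclusion process, studied by Borcea, Brändén and Liggett [3]. Brändén [5] combined this process with a construction of Galashin, Karp and Lam [8] to show that certain spaces of Lorentzian and of stable polynomials are balls. He conjectured the same for the homogeneous multiaffine stable polynomials, and Dong and Shi [7] have proved this by means of a nonlinear flow.

Our main result (Theorem 6) is that **$G_n$ is a closed ball of dimension $\frac1{n+1}\binom{2n}n-1$**. The homeomorphism is semialgebraic and turns the natural symmetries of $G_n$ into orthogonal maps. The interior consists of the G-nomials for which (G) remains true, as far as it can, when points are allowed to reach the circle (Proposition 7). One cannot replace "ball" by "convex set" if $n\ge3$, or by "star-shaped set" if $n\ge4$ (Proposition 8). The unitary determinants exhaust $G_n$ exactly when $n\le3$; we have no comparable parametrization for larger $n$.

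The outline of the proof, a contracting flow which carries a set into its own interior, is that of [8] and [5]. The difficulty is to recognize the interior. Every G-nomial vanishes when $n+1$ of its arguments coincide, so it is not enough to say that absence of zeros is an open condition. We show that after any positive time the flow leaves no degeneracies except these compulsory ones (Lemmas 2 and 3), and that this is an open condition modulo Möbius transformations (Lemma 5).

The argument also applies to Lee-Yang polynomials [12], the multiaffine $f(z_1,\ldots,z_n)$ which do not vanish when all variables are on the same side of a given circle. Suitably normalized, those for which the zeros of $f(t,\ldots,t)$ are prescribed form a ball (Theorem 9). The multiaffine theorem of [7] is the case of two distinct zeros. Finally, Proposition 10 says how many distinct zeros can be allowed if such an $f$ is always to come from an element of $G_n$ by fixing the $w_j$.

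## I. General theory.

Throughout, $n\ge2$. As in [11], an *MA-nomial* is a polynomial of degree at most 1 in each variable. Let $H$ be the open upper half-plane and ${\bf S}={\bf R}\cup\{\infty\}$. A polynomial is *stable* if it has no zero with all variables in $H$. For an MA-nomial $f(z_1,\ldots,z_n)$ we put $\hat f(t)=f(t,\ldots,t)$; if $f$ is stable then $\hat f\not\equiv0$. Let $\tau_{ij}$ exchange $z_i$ and $z_j$. Writing $f=az_iz_j+bz_i+cz_j+d$, where $a,b,c,d$ are polynomials in the other variables, we define
$$Q_{ij}f=b-c\qquad,\qquad D_{ij}f=bc-ad=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$$
For $f_\theta=(1-\theta)f+\theta\tau_{ij}f$ one finds
$$Q_{ij}f_\theta=(1-2\theta)Q_{ij}f\qquad,\qquad D_{ij}f_\theta=D_{ij}f+\theta(1-\theta)(Q_{ij}f)^2\tag{1}$$

We use four known facts, for which see also [14].

(S1) (Hurwitz.) A limit of stable polynomials of bounded degree is stable or zero. In particular, giving a real value to a variable of a stable MA-nomial, or taking the coefficient of a variable, yields a stable polynomial or zero.

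(S2) (Brändén [4].) A real MA-nomial $f\not\equiv0$ is stable if and only if $D_{ij}f\ge0$ at all real points, for all $i\ne j$.

(S3) ([2], [3]; for G-nomials, [11], Proposition 14.) If $f$ is a stable MA-nomial and $0\le\theta\le1$, then $f_\theta$ is stable.

(S4) (Grace-Walsh-Szegő.) If $f$ is a symmetric MA-nomial and $z_1,\ldots,z_n$ lie in an open disc or half-plane, then $f(z_1,\ldots,z_n)=\hat f(t)$ for some $t$ in that disc or half-plane.

To allow infinite arguments, we represent a number $z$ by the vector $(z,1)$, and $\infty$ by $(-1,0)$. An MA-nomial becomes a multilinear form, $z-w$ becomes a determinant, and $\hat f$ becomes a binary form of degree $n$. Then $-D_{ij}f$ is the determinant, and $Q_{ij}f$ the antisymmetric part, of $f$ viewed as a bilinear form in $z_i,z_j$. Both operations therefore commute with the action of $SL_2$. By (S2), real Möbius transformations of either orientation preserve the stability of real MA-nomials.

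Let $V_n$ be the real span of the $P_\pi$, and $A_n$ the affine hyperplane of sums $\sum C_\pi P_\pi$ with $\sum C_\pi=1$. By [11], Lemma 4 and Proposition A2, the complex span of the $P_\pi$ contains $G_n$, and consists of all translation invariant MA-nomials in $2n$ variables that are homogeneous of degree $n$. These are the multilinear invariants of $2n$ vectors under $SL_2({\bf C})$, so that
$$\dim V_n=\binom{2n}n-\binom{2n}{n-1}={1\over n+1}\binom{2n}n$$
We write $P_w$ for $P(\cdot,w)$. If $P\in A_n$, the diagonal $\hat P_w$ is $p_w(t)=\prod_j(t-w_j)$. The *symmetries* of $G_n$ are generated by the permutations of the $z_i$, those of the $w_j$, and the exchange $P(z,w)\mapsto(-1)^nP(w,z)$.

**1 Proposition** (real criterion).

*(a) $G_n$ is the set of $P\in A_n$ such that $P_w$ is stable for all $w\in{\bf S}^n$. Equivalently, it is defined in $A_n$ by the inequalities $D_{ij}P\ge0$ at real points, for the pairs $z_i,z_j$.*

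*(b) If the $w$-variables are divided into blocks, and $P\in A_n$ is symmetric in each block, it suffices to test those $w$ which are constant on the blocks.*

[Part (a) is close to Propositions 12 and 13 of [11], and to [6]. We give a proof because we need (b).]

Let $P\in G_n$ and $x,w\in{\bf R}^n$. By (G), $P_w$ has no zero in $H^n$ or in $(-H)^n$. The monic polynomial $t\mapsto P(x_1+t,\ldots,x_n+t,w)$ has therefore only real roots, and so real coefficients. Thus $P\in A_n$ and $P_w$ is stable. Infinite $w_j$ are covered by (S1).

For the converse it suffices to prove (b), since blocks may be singletons. Let a circle separate the $z_i$ from the $w_j$. By invariance we may suppose $|w_j|<1<|z_i|<\infty$. Let $h(u_1,\ldots,u_r)$ be obtained from $P(z,\cdot)$ by putting the variables of the $k$-th block equal to $u_k$. If all $|u_k|=1$, a Möbius transformation takes the $u_k$ into ${\bf S}$ and the $z_i$ into $H$, so $h(u)\ne0$. Also $h(u,\ldots,u)=\prod_i(z_i-u)\ne0$ for $|u|\le1$. By Lemma A1, $h$ has no zero in the unit polydisc. Applying (S4) to each block in turn gives $P(z,w)\ne0$. ∎

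Up to a change of time scale, Ruelle's flow is
$$T_t=e^{t{\cal L}}\qquad,\qquad{\cal L}=\sum_{i<j}(\tau_{ij}-1)$$
It leaves $\hat f$ unchanged. It acts on $V_n$ and $A_n$, with $(T_tP)_w=T_t(P_w)$. We call a real MA-nomial $g\not\equiv0$ *strict* if there is $\delta>0$ such that
$$D_{ij}g\ge\delta\,(Q_{ij}g)^2$$
at all real points, for all $i\ne j$. Strict MA-nomials are stable, and strictness is preserved by $SL_2({\bf R})$.

**2 Lemma** (strictness).

*If $f$ is a real stable MA-nomial and $t>0$, then $T_tf$ is strict, with $\delta=(e^{4t}-1)/4$.*

For any transposition $\tau$ we have $e^{t(\tau-1)}=(1-\theta)+\theta\tau$, with $\theta=(1-e^{-2t})/2$. Fix $i,j$ and put ${\cal L}'={\cal L}-(\tau_{ij}-1)$. By the Lie product formula, (S3) and (S1), $h=e^{t{\cal L}'}f$ is stable.

Since ${\cal L}$ is central in the group algebra, ${\cal L}'$ commutes with $\tau_{ij}$. Hence $g=T_tf$ equals $(1-\theta)h+\theta\tau_{ij}h$. By (1) and (S2),
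$$D_{ij}g\ge\theta(1-\theta)(Q_{ij}h)^2={1-e^{-4t}\over4}\,e^{4t}\,(Q_{ij}g)^2\qquad∎$$

**3 Lemma** (compulsory zeros).

*Let $g$ be strict, with $\hat g=p_w$. Let $J$ be a proper subset of $\{1,\ldots,n\}$, and suppose that $g$ vanishes identically in the remaining variables when $z_j=x_j\in{\bf S}$ for $j\in J$. Then $n+1$ of the points $x_j$ $(j\in J)$, $w_1,\ldots,w_n$ coincide.*

We may assume that the $x_j$ and $w_k$ are finite, and that no proper subset of $J$ satisfies the hypothesis. Note that $J\ne\emptyset$.

For $j\in J$, let $g_j$ be obtained from $g$ by putting $z_l=x_l$ for $l\in J\setminus\{j\}$. Then $g_j\not\equiv0$, and $z_j-x_j$ divides $g_j$. If $k\notin J$, it follows that $D_{jk}g_j\equiv0$, and strictness gives $Q_{jk}g_j\equiv0$. Thus $g_j$ is symmetric in $z_j,z_k$, and is also divisible by $z_k-x_j$. Since $g_j$ is multiaffine,
$$g_j=\kappa_j(z_j-x_j)\prod_{k\notin J}(z_k-x_j)\qquad,\qquad\kappa_j\ne0\tag{2}$$

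Let $j\ne l$ be in $J$. At the points where $z_m=x_m$ for all $m\in J$ we have $g=0$, so
$$0\le D_{jl}g=\partial_jg\,\partial_lg=\kappa_j\kappa_l\prod_{k\notin J}(z_k-x_j)(z_k-x_l)$$
The product is not empty, and would change sign if $x_j\ne x_l$. All the $x_j$ therefore have the same value $\xi$.

Call a set $K$ of indices *null* if $g$ vanishes identically when $z_k=\xi$ for $k\in K$. Let $r\le|J|$ be the least cardinality of a null set. Formula (2) applies to any null set $K$ of cardinality $r$. It shows that replacing any element of $K$ by any index outside $K$ produces a null set again. Hence all sets of cardinality $r$ are null.

The expansion of $g$ in the variables $z_k-\xi$ has thus no monomial of degree $\le n-r$. So $\xi$ is a root of $\hat g$ of multiplicity at least $n-r+1$, and $|J|+n-r+1\ge n+1$ of the given points are equal to $\xi$. ∎

**4 Corollary** (positivity).

*Let $g$ be strict, with $\hat g=p_w$, and let $x\in{\bf S}^{n-2}$. Then $D_{ij}g(x)>0$ unless $n$ of the $2n-2$ points $x_l$, $w_k$ coincide.*

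If $D_{ij}g(x)=0$, the real bilinear form in $z_i,z_j$ is singular. There is then $\eta\in{\bf S}$ such that it vanishes for $z_j=\eta$ and all $z_i$. By Lemma 3, $n+1$ of the points $\eta$, $x_l$, $w_k$ coincide. ∎

In order to treat G-nomials and Lee-Yang polynomials together, let $W$ be a nonempty closed subset of ${\bf S}^n$, invariant under $SL_2({\bf R})$. Identify $P,P'\in V_n$ when $P_w=P'_w$ for all $w\in W$, and let $V(W)$, $A(W)$ be the resulting quotients of $V_n$, $A_n$. Define
$$G(W)=\{P\in A(W):P_w\hbox{ is stable for all }w\in W\}$$
By Proposition 1, $G({\bf S}^n)=G_n$.

**5 Lemma** (openness).

*Let $P\in A(W)$. Suppose that, for all $i\ne j$, we have $D_{ij}P(x,w)>0$ whenever $x\in{\bf S}^{n-2}$, $w\in W$ and no $n$ of the points $x_l$, $w_k$ coincide. Then $P$ is an interior point of $G(W)$ in $A(W)$.*

We use the minimization of Kempf and Ness [9]. Regard $y=(x,w)$ as a family of $2n-2$ nonzero vectors in ${\bf R}^2$. For every $P'\in V_n$, the function $D_{ij}P'(y)$ is invariant under $SL_2({\bf R})$ and homogeneous of degree 2 in each $y_k$.

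Let $Y$ be the compact set of families of unit vectors such that $w\in W$ and
$$\prod_k|\gamma y_k|\ge1\qquad\hbox{for all }\gamma\in SL_2({\bf R})$$
In such a family no $n$ vectors lie on one line. Otherwise, multiplying this line by $\epsilon<1$ and its orthogonal complement by $1/\epsilon$ would give a product $\le\epsilon^n\epsilon^{-(n-2)}<1$. Hence all $D_{ij}P$ are positive on $Y$, and the same holds for every $P'\in A(W)$ close enough to $P$.

Take such a $P'$ and any family $y$ with $w\in W$. Choose $\gamma_\nu$ such that $\prod_k|\gamma_\nu y_k|$ tends to its infimum $\rho$, and such that each unit vector $\gamma_\nu y_k/|\gamma_\nu y_k|$ has a limit $y_k^*$. By invariance and homogeneity,
$$D_{ij}P'(y)=\rho^2D_{ij}P'(y^*)$$
If $\rho=0$, this is zero. If $\rho>0$, then for every $\gamma$
$$\prod_k|\gamma y_k^*|=\rho^{-1}\lim_\nu\prod_k|\gamma\gamma_\nu y_k|\ge1$$
so that $y^*\in Y$. In both cases $D_{ij}P'(y)\ge0$. By (S2), $P'\in G(W)$. ∎

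**6 Theorem** (the ball).

*There is a homeomorphism of $A(W)$ onto a Euclidean space which maps $G(W)$ onto the closed unit ball, and $P_\Sigma$ to its center. It is semialgebraic if $W$ is.*

*In particular, $G_n$ is a closed ball of dimension $\frac1{n+1}\binom{2n}n-1$. In this case the homeomorphism can be chosen so that all symmetries of $G_n$ become orthogonal maps.*

Lemma 2, Corollary 4 and Lemma 5 show that
$$T_t\,G(W)\subset{\rm int}\,G(W)\qquad\hbox{for }t>0\tag{3}$$

Let $E=A(W)-P_\Sigma$. This vector space consists of the $P\in V(W)$ with $\hat P_w=0$ for all $w\in W$. Give $E$ a scalar product invariant under permutations of the $z_i$. Each $\tau_{ij}-1$ is then symmetric and $\le0$. An element of the kernel of ${\cal L}$ is symmetric in the $z_i$, and a symmetric MA-nomial with zero diagonal is zero. So ${\cal L}$ is negative definite on $E$.

The set $G(W)$ contains the $P_\pi$, and is closed by (S2). If it were unbounded, there would be a nonzero limit $P^*=\lim\epsilon_\nu P_\nu$ with $P_\nu\in G(W)$ and $\epsilon_\nu\to0$. For $w\in W$, the polynomial $P^*_w$ would be stable or zero, with zero diagonal, and hence zero. This contradicts $P^*\ne0$.

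Thus $K=G(W)-P_\Sigma$ is a nonempty compact subset of $E$. It contains $0$, the limit of every orbit. Since $0$ is fixed by the flow, (3) shows that $0\in{\rm int}\,K$.

We conclude as in [8]. For $v\in E\setminus\{0\}$, the norm $|T_tv|$ decreases strictly from $\infty$ to $0$ as $t$ runs through ${\bf R}$. Let $\beta(v)$ be the time at which it equals 1, and let $\sigma(v)$ be the least $t$ with $T_tv\in K$. By (3),
$$\sigma(v)<t\iff T_tv\in{\rm int}\,K\qquad,\qquad\sigma(v)>t\iff T_tv\notin K$$
Both conditions are open in $v$, so $\sigma$ is continuous, and likewise $\beta$. The difference $\beta-\sigma$ is constant on orbits. It is therefore bounded, since every nonzero orbit meets the unit sphere. It follows that
$$\Phi(v)=T_{\beta(v)-\sigma(v)}v\qquad,\qquad\Phi(0)=0$$
is a homeomorphism of $E$, with inverse $v\mapsto T_{\sigma(v)-\beta(v)}v$. We have $\beta(\Phi(v))=\sigma(v)$. Hence $|\Phi(v)|\le1$ if and only if $v\in K$.

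The sum of all transpositions has integer eigenvalues in every representation of the symmetric group. So $T_t$ is a Laurent polynomial in $e^t$. If $W$ is semialgebraic, then $K$, $e^\sigma$, $e^\beta$ and $\Phi$ are therefore semialgebraic.

For $W={\bf S}^n$ we take the Euclidean norm of the coefficients, which the symmetries preserve. They also fix $P_\Sigma$ and commute with ${\cal L}$ on $V_n$. For the exchange, this holds because it maps $P_\pi$ to $P_{\pi^{-1}}$, while $\sum_\tau P_{\pi\tau}=\sum_\tau P_{\tau\pi}$. So the symmetries commute with $\Phi$. ∎

In particular, the G-nomials fixed by any given group of symmetries form a closed ball.

**7 Proposition** (the interior).

*For $P\in G_n$ the following conditions are equivalent.*

*(a) $P$ is an interior point of $G_n$ in $A_n$.*

*(b) There is $\epsilon>0$ such that $(1+\epsilon)P-\epsilon\tau_{ij}P\in G_n$ for all $i\ne j$.*

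*(c) Each $D_{ij}P$ is positive at all points of ${\bf S}^{2n-2}$ where no $n$ arguments coincide.*

*(d) Let a circle $\Gamma$ bound the closed discs $C'$, $C''$ of the Riemann sphere, and let $z\in C'^n$, $w\in C''^n$. If the $2n$ points are not all on $\Gamma$, and no $n+1$ of them coincide, then $P(z,w)\ne0$.*

*These conditions hold for $P_\Sigma$, and for every element of $T_tG_n$ with $t>0$.*

Clearly (a) implies (b). If (b) holds, (1) gives $D_{ij}P\ge\epsilon(1+\epsilon)(Q_{ij}P)^2$ at real points. Every $P_w$ with $w\in{\bf S}^n$ is then strict, and Corollary 4 gives (c). By Lemma 5, (c) implies (a).

Assume (a), and let $P(z,w)=0$, with $z\in C'^n$ and $w\in C''^n$ not all on $\Gamma$. Condition (a) is invariant under the exchange, so we may assume that some $z_i\notin\Gamma$. By invariance we may take $C'=H\cup{\bf S}$, with all points finite.

By (G), the polynomial $P(z,-w)$ in $2n$ variables is stable. So (S1) shows that, once the real arguments of our zero are fixed, $P$ vanishes identically in the others. Replace the nonreal $w_j$ by real numbers distinct from each other and from all the other arguments. For this new $w$, the polynomial $P_w$ is strict, and Lemma 3 applies to the set $J$ of indices of the real $z_i$. It gives $n+1$ coincident points, none of which can be one of the new numbers. This proves (d).

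Assume (d), and let $D_{ij}P(x,w)=0$. As in Corollary 4, there is $\eta\in{\bf S}$ such that $P$ vanishes for $z_j=\eta$ and all $z_i$. Taking $z_i\in H$, we see that $n+1$ of the points $\eta$, $x_l$, $w_k$ coincide. This proves (c). The last assertion follows from (3). ∎

## II. Further results.

We first show that the obvious strengthenings of Theorem 6 hold only for small $n$. We then turn to Lee-Yang polynomials.

**8 Proposition** (shape).

*(a) $G_n$ is convex if and only if $n\le2$.*

*(b) $G_n$ is star-shaped with respect to some point if and only if $n\le3$.*

*(c) Every element of $G_n$ has the form $\det(\Delta_z-U\Delta_wU^{-1})$, with $U$ unitary, if and only if $n\le3$.*

By [11], Proposition 7, $G_2$ is the segment joining the two $P_\pi$. It is filled by the determinants with $U$ a rotation. So let $n\ge3$.

Let $P$ be the midpoint of $P_{\rm id}$ and $P_\pi$, where $\pi$ is the cycle $1\to2\to3\to1$. Then
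$$D_{12}P=-{1\over4}(z_3-w_1)(z_3-w_3)(w_1-w_2)(w_2-w_3)\prod_{j>3}(z_j-w_j)^2$$
This takes negative values, which proves (a).

For $n=3$ we have $\sum_\pi{\rm sign}(\pi)P_\pi=\det(z_i-w_j)=0$. Hence ${\cal L}P=3(P_\Sigma-P)$ on $A_3$. The orbits of the flow are rays, and $G_3$ is star-shaped with respect to $P_\Sigma$.

Let $n\ge4$. The points with respect to which $G_n$ is star-shaped form a convex set, invariant under permutations of the $z_i$. If this set is not empty, it contains $P_\Sigma$, and then $(1-\epsilon)P_{\rm id}+\epsilon P_\Sigma\in G_n$ for $0\le\epsilon\le1$. Put $w=(0,0,1,\ldots,1)$, take the coefficient of $z_3\cdots z_n$, and put $z_1=z_2=t$. By (S1) we get a stable polynomial, namely
$$t^2-2\epsilon\,{n-2\over n}\,t+\epsilon\,{(n-2)(n-3)\over n(n-1)}$$
But its roots are not real for small $\epsilon>0$. This proves (b).

Let $P\in G_3$, and fix distinct real $w_1,w_2,w_3$. With $y_i=z_i-b_i$ and suitable real constants,
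$$P_w=y_1y_2y_3-q_{23}y_1-q_{13}y_2-q_{12}y_3-2r\qquad,\qquad D_{12}P_w=q_{12}y_3^2+2ry_3+q_{13}q_{23}$$
By (S2) and symmetry, all $q_{ij}\ge0$ and $r^2\le q_{12}q_{13}q_{23}$. There is thus a Hermitian matrix $B$ with
$$B_{ii}=b_i\qquad,\qquad|B_{ij}|^2=q_{ij}\qquad,\qquad{\rm Re}\,B_{12}B_{23}B_{31}=r$$
and we have $P_w=\det(\Delta_z-B)$. The eigenvalues of $B$ are the roots of $p_w$, so $B=U\Delta_wU^{-1}$ with $U$ unitary. The corresponding determinant lies in $G_3$ ([11], Proposition 8) and agrees with $P$ for this $w$. It therefore agrees with $P$ for all $w$, since Möbius transformations are transitive on triples of distinct points.

For general $n$, the determinant is unchanged when $U$ is multiplied on either side by a diagonal unitary matrix. The determinants thus form a semialgebraic set of dimension at most $(n-1)^2$. For $n\ge4$ this is less than the dimension of $G_n$, which proves (c). ∎

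Thus $G_3$ is a copy of the set of unistochastic $3\times3$ matrices, whose shape is described in [1].

For $w\in{\bf S}^n$, let $L_w$ be the set of real stable MA-nomials $f(z_1,\ldots,z_n)$ with $\hat f=p_w$. After a Möbius transformation and a normalization, these are the Lee-Yang polynomials whose zeros on the circle are prescribed. Let $m_\xi$ be the number of $w_j$ equal to $\xi$, and put
$$\mu_k=\sum_\xi\min(m_\xi,k)\qquad,\qquad d_k=\binom nk-\binom n{k-1}\qquad,\qquad x_+=\max(x,0)$$

**9 Theorem** (prescribed zeros).

*For every $w\in{\bf S}^n$, the set $L_w$ is semialgebraically homeomorphic to a closed ball of dimension*
$$\sum_{1\le k\le n/2}d_k\,(\mu_k-2k+1)_+$$

We may assume $w$ finite. Let $f\in L_w$ vanish to order $d$ at $(\xi,\ldots,\xi)$. The homogeneous polynomial
$$\lim_{\epsilon\downarrow0}\epsilon^{-d}f(\xi+\epsilon z_1,\ldots,\xi+\epsilon z_n)$$
is stable by (S1), so its diagonal is not zero. Hence $d=m_\xi$. By Proposition A2, $f=P_w$ for some $P\in V_n$, and $\hat f=p_w$ forces $P\in A_n$.

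Let $W$ be the closure of the orbit of $w$ under $SL_2({\bf R})$; it is semialgebraic. By invariance and continuity, $P_w$ determines $P_{w'}$ for all $w'\in W$. If $P_w$ is stable, so is $P_{w'}$. Therefore $P\mapsto P_w$ is injective on $V(W)$, and maps $G(W)$ onto $L_w$. We apply Theorem 6, and take the dimension from Proposition A2. ∎

If the $w_j$ are distinct, the dimension is $2^n-n-1$. If $m$ of them are $0$ and the others $\infty$, then $L_w$ consists of the real stable MA-nomials that are homogeneous of degree $m$, with $f(1,\ldots,1)=1$. The dimension is then $\binom nm-1$, and we recover the result conjectured in [5] and proved in [7].

For $f=\det(\Delta_z-B)$ with $B$ Hermitian, the spectral theorem provides $P\in G_n$ and $w$ with $P_w=f$. For symmetric real stable $f$, one can take $P=P_\Sigma$ after normalizing $f$. It is natural to ask whether all Lee-Yang polynomials arise in this way.

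**10 Proposition** (specialization).

*(a) If $w\in{\bf S}^n$ has at most three distinct entries, every $f\in L_w$ equals $P_w$ for some $P\in G_n$.*

*(b) This fails for $n=6$ and $w=(0,0,1,-\epsilon,\infty,\infty)$, if $\epsilon>0$ is small enough.*

Let $f\in L_w$. As above, $f=P_w$ with $P\in A_n$. Divide the $w$-variables into blocks according to the values of the entries of $w$. Averaging $P$ over the permutations within blocks does not change $P_w$, so we may assume $P$ symmetric in each block. If there are at most three blocks, every $w'\in{\bf S}^n$ that is constant on the blocks is a limit of images of $w$ under real Möbius transformations. So $P_{w'}$ is stable, and Proposition 1(b) proves (a).

The obstruction in (b) is a failure of amalgamation, of the general kind studied by Sawall and Schweighofer [13]. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $s_1,s_2,s_3$. Put $\ell=s_2+s_3$ and $\ell'=4s_1+s_2+s_3$, and define
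$$F_2={\ell\ell'\over12}\qquad,\qquad F_3={e_1e_2\over9}\qquad,\qquad F_4={e_1e_3\over3}$$

Let $s\in H^3$. Then $F_3\ne0$ and $F_4/F_3=3/\sum s_i^{-1}\in H$. The matrix
$$M=\begin{pmatrix}\ell&s_2-s_3\\ s_2-s_3&\ell'\end{pmatrix}$$
has determinant $4e_2$ and positive definite imaginary part. The diagonal entries $\ell'/4e_2$ and $\ell/4e_2$ of $M^{-1}$ therefore lie in $-H$. Since $4e_1=\ell'+3\ell$, we get
$${F_3\over F_2}={e_2\over3\ell}+{e_2\over\ell'}\in H$$
Consequently, for $\epsilon>0$, the polynomial
$$F=F_4-(1-\epsilon)F_3-\epsilon F_2$$
satisfies ${\rm Im}(F/F_3)>0$ on $H^3$, and is stable. Its diagonal is $t^2(t-1)(t+\epsilon)$, and it has degree 2 in each $s_i$.

Let $f$ be the MA-nomial in six variables which is symmetric in each pair $z_{2i-1},z_{2i}$, and which reduces to $F$ when $z_{2i-1}=z_{2i}=s_i$. By (S4), $f\in L_w$.

Suppose that $f=P_w$ with $P\in G_6$, for a sequence of values $\epsilon\to0$. The polynomial
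$$P(s_1,s_1,s_2,s_2,s_3,s_3,0,0,u,v,\infty,\infty)$$
is homogeneous of degree 4 in $(s,u,v)$, and equals $F$ for $u=1$, $v=-\epsilon$. Comparing degrees, we see that it has the form
$$F_4-uR-vR'+uvF_2\qquad\hbox{with}\qquad R-\epsilon R'=(1-\epsilon)F_3$$
where $R$, $R'$ are cubic forms in $s$. Proposition 1, with the roles of $z$ and $w$ exchanged, gives $RR'-F_2F_4\ge0$ on ${\bf R}^3$.

Since $G_6$ is compact, we may assume that $R'$ tends to a limit $R^*$ as $\epsilon\to0$. Then $R\to F_3$, and
$$0\le F_3R^*-F_2F_4={e_1\over9}\,(e_2R^*-3e_3F_2)\qquad\hbox{on }{\bf R}^3$$
The last factor must vanish on the real plane $e_1=0$, and hence on the complex one. But at $s=(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$, we have $e_1=e_2=0$, $e_3=1$ and $F_2=-1/4$. This contradiction proves (b). ∎

## A. Appendix.

**A1 Lemma** (polydiscs).

*Let $h(u_1,\ldots,u_r)$ be a polynomial with no zero on the torus $|u_1|=\ldots=|u_r|=1$. If $h(u,\ldots,u)\ne0$ for $|u|\le1$, then $h$ has no zero in the closed unit polydisc.*

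This is classical [10]. Let $N_k\ge0$ be the number of zeros of $u_k\mapsto h$ in the unit disc, when the other variables are on the unit circle. It is a winding number, independent of these variables. The sum of the $N_k$ is the winding number along the diagonal of the torus, which is $0$. So all $N_k=0$.

Suppose that $h\ne0$ when $u_1,\ldots,u_{k-1}$ are in the closed disc and the other variables are on the circle. The number of zeros of $u_k\mapsto h$ in the disc is then constant on this connected set of parameters, and so equals $N_k=0$. The lemma follows by induction on $k$. ∎

**A2 Proposition** (spans of products).

*Let $w\in{\bf R}^n$. Let $M_w$ be the space of real MA-nomials in $z_1,\ldots,z_n$ which vanish to order at least $m_\xi$ at $(\xi,\ldots,\xi)$, for every $\xi$. Then $M_w=\{P_w:P\in V_n\}$, and*
$$\dim M_w=1+\sum_{1\le k\le n/2}d_k\,(\mu_k-2k+1)_+$$

Let $N_w=\{P_w:P\in V_n\}$. Clearly $N_w\subset M_w$, and both spaces are invariant under permutations. Write ${\bf R}_d[t]$ for the polynomials of degree $\le d$; it is $\{0\}$ if $d<0$, and otherwise an irreducible representation of $SL_2({\bf R})$.

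By Schur-Weyl duality, the space of all real MA-nomials is
$$\bigoplus_{0\le k\le n/2}X_k\otimes{\bf R}_{n-2k}[t]$$
where the $X_k$ are inequivalent absolutely irreducible representations of the symmetric group, of dimension $d_k$. A subspace $M$ invariant under permutations thus has the form $\bigoplus_kX_k\otimes U_k$.

Let $\Lambda_kf$ be the diagonal of $Q_{12}Q_{34}\cdots Q_{2k-1,2k}f$. The map $\Lambda_k$ is nonzero, takes values in ${\bf R}_{n-2k}[t]$, and commutes with $SL_2({\bf R})$. By Schur's lemma it kills all summands but the $k$-th, on which it is a nonzero linear form on $X_k$ tensored with the identity. Hence $U_k=\Lambda_kM$.

Fix $k$, and write $p_w=qr$ with
$$q=\prod_\xi(t-\xi)^{\min(m_\xi,k)}\qquad,\qquad r=\prod_\xi(t-\xi)^{(m_\xi-k)_+}$$
so that $\deg q=\mu_k$. It suffices to prove
$$\Lambda_kM_w\subset r\cdot{\bf R}_{\mu_k-2k}[t]\subset\Lambda_kN_w$$

Since $(z_i-z_j)Q_{ij}f=f-\tau_{ij}f$, each $Q_{ij}$ lowers the order of vanishing at $(\xi,\ldots,\xi)$ by at most one. This gives the first inclusion.

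For the second we may assume $\mu_k\ge2k$. Let $g$ be a divisor of $q$ of degree $2k$. List its roots in increasing order, and pair the $i$-th with the $(i+k)$-th. No multiplicity exceeds $k$, so paired roots are unequal. As $Q_{12}\big((z_1-\xi)(z_2-\xi')\big)=\xi-\xi'$, the image under $\Lambda_k$ of a suitable product $P_\pi(\cdot,w)$ is a nonzero multiple of $p_w/g$. Thus $\Lambda_kN_w$ contains $r$ times every divisor of $q$ of degree $\mu_k-2k$.

It remains to see that the divisors of $q$ of degree $d$ span ${\bf R}_d[t]$ whenever $0\le d\le\mu_k-k$. This is clear for $d=0$. If $d\ge1$ and $h$ is a divisor of degree $d-1$, then $q/h$ has degree $>k$, and so has two distinct roots. Hence $h$ and $th$ are combinations of divisors of degree $d$, and the claim follows by induction. ∎
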